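\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\sO{{\cal O}}
\newcommand\sI{{\cal I}}
\newcommand\sJ{{\cal J}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Flat line bundles and special curves\\ in projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth curve with ample normal bundle in a complex projective manifold $X$. A theorem of B\u adescu and Beltrametti describes the cokernel of the restriction map from $\Pic(X)$ to the Picard group of any infinitesimal neighbourhood of $Y$. We give a short proof of it, based on the maximum principle for sections of flat line bundles. We then prove the two structure theorems of the same authors on special curves. In particular, their birational classification of surfaces containing a special curve is obtained directly, without the classification of normal surfaces having a rational or an elliptic curve as an ample divisor.
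\end{abstract}

\section*{Introduction}

Fix a smooth conic $Y$ on the quadric $X=\PP^1\times\PP^1$. A curve of given bidegree crossing $Y$ transversely marks a finite set of points on $Y$, and a tangent direction at each of them. The points may be prescribed at will, but B.~Segre \cite[\S 37]{S} found that the directions are bound by exactly one relation. The reason is that points and directions together define a line bundle on the first infinitesimal neighbourhood of $Y$, and such bundles depend on one continuous parameter, whereas $\Pic(X)$ is discrete.

B\u adescu and Beltrametti \cite{BB} placed this example in the following setting, which we keep throughout. Let $X$ be a complex projective manifold of dimension $n\geq 2$, and let $Y\subset X$ be a smooth connected curve of genus $g$, with ideal sheaf $\sI$ and ample normal bundle $N=N_{Y|X}$. Put $Y(p)=(Y,\sO_X/\sI^{p+1})$, and consider the restriction maps and the vector spaces
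$$\alpha_p\colon\Pic(X)\to\Pic(Y(p)),\qquad L_p(Y,X)=\bigoplus_{i=1}^pH^1(Y,{\bf S}^i(N)^*).$$
The basic theorem of \cite{BB}, Theorem 1.1 there, states that $\Coker(\alpha_p)$ is the direct sum of $\Coker(\alpha_0)$ and of a quotient of $L_p(Y,X)$ by a free abelian group whose rank is less than the Picard number $\rho(X)$. The curve $Y$ is called {\em special} if $\dim L_1(Y,X)=1$, as in Segre's example. Special curves are described in \cite[Theorem 2.4]{BB}, and the surfaces containing them are classified in \cite[Theorem 3.7]{BB}. We prove all three statements in full, as Theorems \ref{main}, \ref{special} and \ref{surfaces} below. No result of \cite{BB} is assumed.

The proof of the first theorem in \cite{BB} goes through the Picard scheme of $X$ and an auxiliary projection of $\Pic(Y(p))$ onto $L_p(Y,X)$. In Section 1 both are replaced by one observation: a trivialization along $Y$ of a unitary flat line bundle is locally constant, so it extends to every $Y(p)$. This also removes a difficulty in the original argument (Remark \ref{gap}). The flat structure on topologically trivial line bundles is classical, and its use in the study of neighbourhoods of curves is familiar from Ueda's theory \cite{U}.

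Section 2 is a short preparation for the case of surfaces, and stays closer to \cite{BB}. The classification itself is deduced in \cite{BB} from a contraction theorem of Hartshorne \cite{H1} and from the results of Gizatullin \cite{Giz}, Fujita \cite{F} and B\u adescu \cite{B} on normal surfaces with an ample rational or elliptic curve. Section 3 uses none of these. If $X$ is regular, we lift the equation of $Y$ and obtain a quadric or a weighted sextic. This is the usual hyperplane section method (see \cite{M}, \cite{F}, \cite{HW}; for rational curves compare Lvovski \cite[\S 3]{L}). If $X$ is irregular, we lift sections of the twists of $N$ by $\Pic^0(Y)$ and obtain a morphism to a ruled surface, without having to know beforehand that $X$ is ruled. Generating a sheaf by sections of its twists is the idea of continuous global generation of Pareschi and Popa \cite{PP}, of which we need no theory.

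We write $q=h^1(\sO_X)$. The group $\Pic^0(X)$ is the kernel of $c_1\colon\Pic(X)\to H^2(X,\Z)$, so that $\NS(X)=\Pic(X)/\Pic^0(X)$ is finitely generated, of rank $\rho(X)$. Projective bundles parametrize quotients of rank one. Apart from textbook facts, the few results we quote are stated where they are used.

\section{The restriction maps}

\begin{lemma}\label{flat}
If $\xi\in\Pic^0(X)$ is trivial on $Y$, then it is trivial on $Y(p)$ for every $p$.
\end{lemma}

\begin{proof}
By the exponential sequence $\xi$ comes from $H^1(X,\sO_X)$, and by the Hodge decomposition $H^1(X,{\mathbb R})\to H^1(X,\sO_X)$ is onto. Hence, on some cover $\{U_j\}$ of $X$ in the classical topology, $\xi$ has locally constant transition functions $c_{jk}$ of modulus $1$. A trivialization of $\xi|Y$ consists of nowhere vanishing holomorphic functions $s_j$ on $U_j\cap Y$ with $s_j=c_{jk}s_k$. The $|s_j|$ patch to a function on the compact connected curve $Y$. By the maximum principle this function is constant, and the $s_j$ are locally constant. Thus the $s_j$ are also invertible sections of $\sO_{Y(p)}$, subject to the same relations. They trivialize $\xi|Y(p)$ analytically, hence algebraically by GAGA.
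\end{proof}

\begin{theorem}\label{main}
For every $p\geq 1$ there is a free abelian subgroup $F$ of $L_p(Y,X)$, of rank at most $\rho(X)-1$, such that
$$\Coker(\alpha_p)\cong\Coker(\alpha_0)\oplus K_p(Y,X),\qquad\text{where } K_p(Y,X)=L_p(Y,X)/F.$$
\end{theorem}

\begin{proof}
The sheaf $\sJ=\sI/\sI^{p+1}$ has a filtration with quotients $\sI^i/\sI^{i+1}\cong{\bf S}^i(N)^*$, $1\leq i\leq p$. These are duals of ample bundles on a curve, so they have cohomology in degree $1$ only. Therefore
\begin{equation}\label{J}
H^0(\sJ)=H^2(\sJ)=0,\qquad V:=H^1(\sJ)\cong L_p(Y,X).
\end{equation}
As $\sJ$ is nilpotent, the exponential identifies it with the kernel $1+\sJ$ of $\sO_{Y(p)}^*\to\sO_Y^*$. The global units of $Y$ are constants and lift to $Y(p)$, so we get the exact sequence
$$0\to V\to\Pic(Y(p))\to\Pic(Y)\to 0.$$
Put $G=\Ker(\alpha_0)$ and $F=\alpha_p(G)=V\cap\Image(\alpha_p)$. Dividing by the image of $\Pic(X)$ gives the exact sequence
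$$0\to V/F\to\Coker(\alpha_p)\to\Coker(\alpha_0)\to 0,$$
which splits because $V/F$ is divisible.

By Lemma \ref{flat}, $\alpha_p$ kills $G\cap\Pic^0(X)$, so $F$ is a quotient of the image of $G$ in $\NS(X)$. This image lies in the kernel of the homomorphism $\NS(X)\to\Z$ given by the degree on $Y$, which is nonzero on an ample class. Hence $F$ is finitely generated of rank at most $\rho(X)-1$. Being contained in a vector space, it is free.
\end{proof}

\begin{remark}\label{gap}
In \cite{BB} one chooses a projection $\eta\colon\Pic(Y(p))\to L_p(Y,X)$ of abstract groups, and argues that $\eta\circ\alpha_p$ vanishes on $\Pic^0(X)$ because an abelian variety has no nonconstant morphism to a vector group. This requires $\eta\circ\alpha_p$ to be algebraic on $\Pic^0(X)$, which an arbitrary choice of $\eta$ does not ensure when $q>0$. The proof above involves no such projection.
\end{remark}

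\begin{example}
For the conic on the quadric, $\alpha_0$ is onto, $G$ is generated by $\xi=\sO(1,-1)$, and $L_1(Y,X)=H^1(\sO_{\PP^1}(-2))=\C$. Since $H^0(\xi)=0$ and $H^1(\xi(-2Y))=H^1(\sO(-1,-3))=0$, the bundle $\xi|Y(1)$ has no nonzero section. So $\Coker(\alpha_1)\cong\C/\Z$, and the bound on the rank of $F$ is attained.
\end{example}

\section{The first neighbourhood and special curves}

Since $H^0(N^*)=0$, the Riemann--Roch theorem gives
\begin{equation}\label{RR}
\dim L_1(Y,X)=\deg(N)+(n-1)(g-1),\qquad\text{with }\deg(N)>0.
\end{equation}
If $g=0$, then $N$ is a sum of $n-1$ line bundles of positive degree. Thus $L_1(Y,X)=0$ exactly when $Y\cong\PP^1$ and $N\cong\sO_{\PP^1}(1)^{\oplus n-1}$, that is, when $Y$ is a {\em quasi-line} \cite{BBI}. In that case $\Coker(\alpha_0)$ is finite, and in every other case $K_1(Y,X)$ is uncountable. Theorem \ref{main} therefore gives back \cite[Corollary 2.1]{BB}:

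\begin{corollary}
The group $\Coker(\alpha_1)$ is finite if and only if $Y$ is a quasi-line. It is zero if and only if, in addition, $\alpha_0$ is onto.\qed
\end{corollary}

For the next value of $\dim L_1(Y,X)$ we need to compare $\Pic^0(X)$ with $\Pic^0(Y)$.

\begin{definition}[\cite{HM}]
The curve $Y$ is $G3$ in $X$ if the natural map from the function field $K(X)$ to the ring $K(X_{/Y})$ of rational functions on the formal completion of $X$ along $Y$ is bijective.
\end{definition}

Part i) of the following lemma is due to Matsumura (see \cite[p.~116]{H1}). The comparison of function fields in part ii) is the one made in \cite[Lemma 2.3]{BB}, applied here to a cyclic cover.

\begin{lemma}\label{pic}
Let $r\colon\Pic^0(X)\to\Pic^0(Y)$ be the restriction map.
\begin{enumerate}
\item[\rm i)] The kernel of $r$ is finite. In particular $q\leq g$.
\item[\rm ii)] If $n=2$, or if $Y$ is $G3$ in $X$, then $r$ is injective.
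\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $\omega$ be a holomorphic $1$-form on $X$ whose pull-back to $Y$ is zero. As $\omega$ is closed, near each point of $Y$ it has a unique primitive vanishing on $Y$. These primitives define a section of $\sI/\sI^{p+1}$ for every $p$, and this section is zero by \eqref{J}. So the primitives vanish to infinite order, and $\omega=0$. By Hodge symmetry $H^1(\sO_X)\to H^1(\sO_Y)$ is injective, and this map is the differential of $r$.

ii) Let $\xi\in\Ker(r)$ have order $d$. It defines a connected \'etale cyclic cover $\widetilde X\to X$ of degree $d$. Since $\xi|Y$ is trivial, the inverse image of $Y$ consists of $d$ disjoint copies $Y_1,\dots,Y_d$ of $Y$. If $n=2$, each of them has positive self-intersection, so $d=1$ by the Hodge index theorem. In any dimension the cover identifies $\widetilde X_{/Y_1}$ with $X_{/Y}$, whence $K(X)\subseteq K(\widetilde X)\subseteq K(X_{/Y})$. If $Y$ is $G3$ in $X$, this again forces $d=1$.
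\end{proof}

\begin{theorem}\label{special}
The curve $Y$ is special if and only if one of the following holds:
\begin{enumerate}
\item[\rm i)] $Y\cong\PP^1$ and $N\cong\sO_{\PP^1}(2)\oplus\sO_{\PP^1}(1)^{\oplus n-2}$; or
\item[\rm ii)] $Y$ is elliptic and $\deg(N)=1$.
\end{enumerate}
In case {\rm i)}, $X$ is rationally connected. In case {\rm ii)}, $q\leq 1$. If moreover $q=1$, and either $n=2$ or $Y$ is $G3$ in $X$, then $Y=\Alb(Y)\to\Alb(X)$ is an isomorphism, so that the Albanese map gives a retraction $\pi\colon X\to Y$.
\end{theorem}

\begin{proof}
By \eqref{RR}, $Y$ is special if and only if $(g,\deg(N))$ is $(0,n)$ or $(1,1)$. When $g=0$, the degrees of the $n-1$ summands of $N$ are positive, so they add up to $n$ exactly when they are $2,1,\dots,1$. In this case $T_X|Y$ is an extension of $N$ by $\sO_{\PP^1}(2)$, hence ample. The existence of a rational curve on which $T_X$ is ample is one of the standard equivalent definitions of rational connectedness \cite[(2.1)]{KMM}.

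When $g=1$, Lemma \ref{pic} gives $q\leq 1$. Under the additional hypotheses it shows that $r$ is an injective homomorphism of elliptic curves. Then $r$ is an isomorphism, and so is its dual $\Alb(Y)\to\Alb(X)$.
\end{proof}

\section{Special curves on surfaces}

From now on $n=2$, so the ampleness of $N$ means that $(Y^2)>0$. We set $S=\bigoplus_{m\geq 0}H^0(Y,N^{\otimes m})$, and we denote by $t$ a section of $\sO_X(Y)$ with divisor $Y$. The following criterion will be applied twice.

\begin{lemma}\label{iso}
Let $\varphi\colon X\to X'$ be a morphism to an integral projective surface, and let $Y'\subset X'$ be a closed subscheme. Suppose that $\varphi^{-1}(Y')=Y$ as schemes and that $Y\to Y'$ is an isomorphism. Then $\varphi$ is an isomorphism over a Zariski neighbourhood of $Y'$.
\end{lemma}

\begin{proof}
The fibre over each point of $Y'$ is a single reduced point. Being proper, $\varphi$ is finite over a neighbourhood of $Y'$, and by Nakayama's lemma $\sO_{X'}\to\varphi_*\sO_X$ is onto over a smaller one. There $\varphi$ is a closed immersion between integral surfaces, hence an isomorphism.
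\end{proof}

\begin{theorem}\label{surfaces}
Let $Y$ be a special curve on a smooth projective surface $X$. There is a birational morphism $\varphi\colon X\to X'$ to a normal projective surface, mapping a Zariski neighbourhood of $Y$ isomorphically onto a neighbourhood of an ample Cartier divisor $Y'=\varphi(Y)$, such that one of the following holds:
\begin{enumerate}
\item[\rm i)] $X'\cong\PP^1\times\PP^1$ and $Y'\in|\sO(1,1)|$;
\item[\rm ii)] $X'$ is the cone $x_1^2=x_0x_2$ in $\PP^3$, and $Y'$ is its section by the plane $x_3=0$;
\item[\rm iii)] $X'\cong\PP(E)$ and $Y'\in|\sO_{\PP(E)}(1)|$, for an ample vector bundle $E$ on $Y$ which is an extension $0\to\sO_Y\to E\to N\to 0$;
\item[\rm iv)] $X'$ is the cone $\Proj S[T]$, $\deg(T)=1$, and $Y'$ is the section at infinity $T=0$;
\item[\rm v)] $X'$ is a Del Pezzo surface of degree $1$, that is, a rational surface with at most rational double points, $-K_{X'}$ ample and $(K_{X'}^2)=1$; and $Y'\in|-K_{X'}|$.
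\end{enumerate}
In cases {\rm iii)--v)} the curve $Y$ is elliptic and $(Y^2)=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{special}, the pair $(g,(Y^2))$ is $(0,2)$ or $(1,1)$. In both cases $(K_X\cdot Y)<0$ by adjunction. Since $Y$ is nef,
\begin{equation}\label{van}
H^0(\omega_X^{\otimes m}\otimes\xi)=0\qquad\text{for all } m\geq 1\text{ and }\xi\in\Pic^0(X).
\end{equation}

\medskip\noindent{\em The regular case: $q=0$.}
The curve $Y=\Proj S$ is a conic or is given by a Weierstrass equation. More precisely, $S=\C[x_0,x_1,x_2]/(f)$, where
$$\begin{array}{lll}
f=x_1^2-x_0x_2, & \text{with weights }1,1,1, &\text{if } g=0,\\[2pt]
f=x_2^2-x_1^3-ax_0^4x_1-bx_0^6, & \text{with weights }1,2,3, &\text{if } g=1.
\end{array}$$
Let $R=\bigoplus_{m\geq 0}H^0(\sO_X(mY))$. We have $H^1(N^{\otimes m})=0$ for $m\geq 1$, so the sequences
$$0\to\sO_X((m-1)Y)\stackrel{t}{\longrightarrow}\sO_X(mY)\to N^{\otimes m}\to 0$$
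show by induction that $H^1(\sO_X(mY))=0$ for $m\geq 0$, and that $R/tR=S$. Lift the $x_i$ to homogeneous elements of $R$. By induction on the degree, $t,x_0,x_1,x_2$ generate $R$. As $f(x_0,x_1,x_2)\in tR$, they satisfy a homogeneous relation
$$f(x_0,x_1,x_2)+t\,h(t,x_0,x_1,x_2)=0.$$
This polynomial is irreducible because $f$ is. It defines an integral surface $X'$ in $\PP^3$ or in $\PP(1,1,2,3)$. In the latter case $X'$ avoids the two singular points of the ambient space, since $x_1^3$ and $x_2^2$ occur in $f$. So in both cases $t=0$ defines an ample Cartier divisor $Y'=\Proj S$ on $X'$. The four generators have no common zero on $X$, and they define a morphism $\varphi\colon X\to X'$ with $\varphi^*Y'=Y$ and $Y\cong Y'$. Lemma \ref{iso} applies.

If $g=0$, a substitution $x_i\mapsto x_i+c_it$ reduces the equation to $x_1^2-x_0x_2+ct^2=0$. This is case i) if $c\neq 0$, and case ii), with $x_3=t$, if $c=0$.

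Let $g=1$. As a hypersurface in the smooth locus of $\PP(1,1,2,3)$, the surface $X'$ is Gorenstein, with $\omega_{X'}=\sO_{X'}(6-7)=\sO_{X'}(-Y')$. It is smooth along the ample divisor $Y'$, so its singularities are isolated and it is normal. The Leray spectral sequence and duality give the exact sequence
$$0=H^1(\sO_X)\to H^0(R^1\varphi_*\sO_X)\to H^2(\sO_{X'})\cong H^0(\sO_{X'}(-Y'))^*=0.$$
Hence the singularities of $X'$ are rational, and rational Gorenstein surface singularities are rational double points (see \cite{D}). Finally $q=0$ and $H^0(\omega_X^{\otimes 2})=0$ by \eqref{van}, so $X$ is rational by Castelnuovo's criterion. This is case v).

\medskip\noindent{\em The irregular case: $q>0$.}
By Lemma \ref{pic} and Theorem \ref{special}, $g=q=1$ and there is a retraction $\pi\colon X\to Y$. The finite part of its Stein factorization has a section, so $\pi_*\sO_X=\sO_Y$. Put $E=\pi_*\sO_X(Y)$. We claim that the left exact sequence
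\begin{equation}\label{E}
0\to\sO_Y\stackrel{t}{\longrightarrow}E\to N\to 0
\end{equation}
is exact on the right as well. Given $y\in Y$, choose $y'\neq y$ such that the degree zero bundle $\eta=\sO_Y(y')\otimes N^*$ is nontrivial. Then $\xi=\pi^*\eta$ is a nontrivial element of $\Pic^0(X)$, so $h^0(\xi)=0$. By \eqref{van} and duality, $h^2(\xi)=h^2(\sO_X)=0$. As $\chi(\xi)=\chi(\sO_X)=1-q=0$, it follows that $h^1(\xi)=0$. Therefore the map
$$H^0(E\otimes\eta)=H^0(\xi(Y))\to H^0(N\otimes\eta)=H^0(\sO_Y(y'))$$
is onto. The canonical section of $\sO_Y(y')$ does not vanish at $y$, so $E\to N$ is onto at $y$. This proves the claim.

Thus $E$ is a vector bundle of rank $2$. The evaluation map $\pi^*E\to\sO_X(Y)$ is onto: along $Y$ by \eqref{E}, and elsewhere because $t\neq 0$ there. It defines a morphism $\psi\colon X\to P=\PP(E)$ over $Y$. Regarded as a section of $\sO_P(1)$, $t$ cuts out the section $Y_0=\PP(N)$ of $P\to Y$. So $\psi^*Y_0=Y$ and $\psi$ maps $Y$ isomorphically to $Y_0$. By Lemma \ref{iso}, $\psi$ is an isomorphism over a neighbourhood of $Y_0$, and $(Y_0^2)=1$.

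If $Y_0$ meets every curve on $P$, it is ample by Nakai's criterion. Then $E$ is ample, and we are in case iii) with $\varphi=\psi$.

Otherwise we use the standard trace argument (cf.\ \cite{H2}). Let $C$ be the normalization of an irreducible curve disjoint from $Y_0$. That curve is not a fibre, so $\nu\colon C\to Y$ is finite. The section $t$ trivializes $\sO_P(1)$ on $C$, and the tautological quotient becomes a map $\nu^*E\to\sO_C$ sending $t$ to $1$. Composing the adjoint map $E\to\nu_*\sO_C$ with the trace divided by $\deg(\nu)$, we split \eqref{E}. Hence $P=\PP(\sO_Y\oplus N)$, and $\bigoplus_{m\geq 0}H^0(\sO_P(m))=S[T]$ with $T=t$. The natural map $P\to\Proj S[T]$ is the usual resolution of the cone. It contracts only the section $\PP(\sO_Y)$, which is disjoint from $Y_0$, and it takes $Y_0$ to the ample Cartier divisor $T=0$. Composing it with $\psi$ gives case iv).
\end{proof}

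{\small
\begin{thebibliography}{99}

\bibitem{B} L. B\u adescu, Hyperplane sections and deformations, in \textit{Algebraic Geometry, Bucharest 1982}, Lecture Notes in Math., Springer (1984), 1--33.

\bibitem{BB} L. B\u adescu and M.C. Beltrametti, Projective manifolds containing special curves, J. Math. Soc. Japan \textbf{58} (2006), 211--230. Numbering as in arXiv:math/0702148.

\bibitem{BBI} L. B\u adescu, M.C. Beltrametti and P. Ionescu, Almost-lines and quasi-lines on projective manifolds, in \textit{Complex Analysis and Algebraic Geometry}, de Gruyter (2000), 1--27.

\bibitem{D} A.H. Durfee, Fifteen characterizations of rational double points and simple critical points, Enseign. Math. \textbf{25} (1979), 131--163.

\bibitem{F} T. Fujita, On the structure of polarized manifolds with total deficiency one, I, J. Math. Soc. Japan \textbf{32} (1980), 709--725.

\bibitem{Giz} M.H. Gizatullin, On affine surfaces that can be completed by a nonsingular rational curve, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{34} (1970).

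\bibitem{H1} R. Hartshorne, \textit{Ample Subvarieties of Algebraic Varieties}, Lecture Notes in Math. \textbf{156}, Springer (1970).

\bibitem{H2} R. Hartshorne, Ample vector bundles on curves, Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem{HW} F. Hidaka and K. Watanabe, Normal Gorenstein surfaces with ample anti-canonical divisor, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem{HM} H. Hironaka and H. Matsumura, Formal functions and formal embeddings, J. Math. Soc. Japan \textbf{20} (1968), 52--82.

\bibitem{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, Rationally connected varieties, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem{L} S. Lvovski, On algebraic and non-algebraic neighborhoods of rational curves, arXiv:2301.10447.

\bibitem{M} S. Mori, On a generalization of complete intersections, J. Math. Kyoto Univ. \textbf{15} (1975), 619--646.

\bibitem{PP} G. Pareschi and M. Popa, Regularity on abelian varieties I, J. Amer. Math. Soc. \textbf{16} (2003), 285--302.

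\bibitem{S} B. Segre, \textit{Some Properties of Differentiable Varieties and Transformations}, Ergebnisse der Mathematik \textbf{13}, Springer (1957).

\bibitem{U} T. Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, J. Math. Kyoto Univ. \textbf{22} (1983), 583--607.

\end{thebibliography}}

\end{document}
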